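\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of Braess's paradox for the spectral gap\\ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldan, R\'acz and Schramm proved that, for fixed $p\in(0,1)$, at least a $1/8-o(1)$ fraction of the non-edges of a typical $G(n,p)$ lower the spectral gap of the normalized Laplacian when added. Rudelson later raised the fraction to $1/2-o(1)$. We give a short and elementary proof of the stronger bound. Its main observation is that if the second eigenvector nearly vanishes at two vertices, then almost every way of redistributing neighbors between these vertices lowers the gap, which by symmetry can only happen rarely. The argument also shows that all but $o(n)$ entries of the second eigenvector exceed $1/(\sqrt n\log n)$ in magnitude.
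\end{abstract}

\section{Introduction}

The spectral gap of the normalized Laplacian measures how fast the random walk on a graph approaches equilibrium. It is not monotone in the edge set, so a new edge can slow the walk down. This is a spectral counterpart of Braess's observation that a new road can make traffic worse~\cite{Braess}. Eldan, R\'acz and Schramm~\cite{ERS} discovered that in a dense random graph a positive fraction of all possible new edges have this effect.

The difficult part of their theorem is to show that the second eigenvector does not have too many tiny entries. The purpose of this paper is to replace that part by a brief symmetry argument. Apart from linear algebra, we use only Chernoff's bound, the classical $O(\sqrt n)$ bound on the norm of a random matrix, and Erd\H{o}s's form of the Littlewood--Offord inequality.

\subsection{The paradox and the main result}

Let $G$ be a graph on $[n]$ with adjacency matrix $A_G$ and diagonal degree matrix $D_G$. Its normalized Laplacian is $\nL_G=I-D_G^{-1/2}A_GD_G^{-1/2}$, and its \emph{spectral gap} $\lambda(G)$ is the second smallest eigenvalue of $\nL_G$. If $G$ has an isolated vertex we set $\lambda(G)=0$. Write $a_-(G)$ for the fraction of non-edges $uv$ such that $\lambda(G+uv)<\lambda(G)$.

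The main theorem of~\cite{ERS} says that, for fixed $p\in(0,1)$ and $\eta>0$, we have $a_-(G(n,p))\ge 1/8-\eta$ with probability tending to one. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
For every fixed $p\in(0,1)$,
\[
\P\left[a_-(G(n,p))\ge \tfrac12-n^{-1/10}\right]\to1\qquad\text{as } n\to\infty.
\]
\end{theorem}

The constant $1/2$ is due to Rudelson~\cite{Rud}; our contribution is the proof. The work~\cite{ERS} was prompted by a conjecture of F.~Chung about deleting edges, which we do not address. See Bodirsky, Ciardo and Kang~\cite{BCK} for a recent account of it, and for the very different behavior of Kemeny's constant.

\subsection{Small entries of the second eigenvector}

Both earlier proofs rest on a lower bound for many entries of the second eigenvector. In~\cite{ERS} it comes from a union bound over a net of candidate eigenvectors, a multidimensional small ball estimate, and a comparison of the normalized and unnormalized adjacency matrices. In~\cite{Rud} it comes from the no-gaps delocalization theorem of Rudelson and Vershynin~\cite{RV}, which is transferred to $\nL_G$ and combined with $\ell_\infty$ delocalization of the kind supplied by the local semicircle law~\cite{EKYY}. We need none of these tools to obtain the following bound.

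\begin{theorem}\label{thm:deloc}
Fix $p\in(0,1)$, let $G\sim G(n,p)$, and let $f$ be a unit eigenvector of $\nL_G$ with eigenvalue $\lambda(G)$. There is a constant $C=C(p)$ such that for all $\delta,\eta>0$,
\[
\P\bigl[\#\{i:|f_i|\le\delta\}\ge\eta n\bigr]\le C\,\frac{\delta\sqrt{n\log n}+n^{-1/4}}{\eta^2}+o(1),
\]
where the $o(1)$ term does not depend on $\delta$ or $\eta$.
\end{theorem}

\begin{remark}
Taking $\delta=1/(\sqrt n\log n)$ shows that, with probability tending to one, at least $(1-\eta)n$ entries of $f$ exceed this value in magnitude. This contains Theorem~2 of~\cite{ERS}, which gives $(1/2-\eta)n$ entries of magnitude at least $1/(\sqrt n(\log n)^C)$. Unlike the earlier methods, ours relies on $\lambda(G)$ being an extreme nontrivial eigenvalue and says nothing about the rest of the spectrum.
\end{remark}

\subsection{Approach}

\subsubsection{Adding an edge}

As in~\cite{ERS}, we use the old eigenvector as a test vector for the new graph. This shows that adding $uv$ lowers the gap when $f_u$ and $f_v$ have the same sign and their magnitudes differ by a factor $o(\sqrt n)$. By Theorem~\ref{thm:deloc}, only the condition on signs matters for most pairs.

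\subsubsection{Shuffling neighbors}

Fix two vertices $u,v$. Take each vertex adjacent to exactly one of them, and toss a fair coin to decide afresh which one. This \emph{shuffle} preserves the law of $G(n,p)$ and the degrees of all other vertices. If $f_u=f_v=0$, it also preserves the Rayleigh quotient of $f$, so the gap cannot go up. The gap goes strictly down unless $f$ remains an eigenvector, and that imposes a linear equation on the coins which is rarely satisfied. Thus $G$ has a larger gap than almost all of its shuffles. This is unlikely, because $G$ is itself a uniformly random one of them.

Christoffersen, Luh, Nguyen and Wang~\cite{CLNW} used the same shuffle, together with Littlewood--Offord theory, to study eigenvalue spacings and small eigenvector entries of the combinatorial Laplacian. The link between small entries and anti-concentration of a row also appears in the work of Nguyen, Tao and Vu~\cite{NTV}. Those papers work with eigenvectors of a minor, whose structure they control by net arguments. The symmetry step above is the principle behind permutation tests (see, e.g.,~\cite{BC,HG}). What appears to be new is its application to the spectral gap. It lets us work throughout with the eigenvector of $G$ itself, about which a crude deterministic estimate suffices.

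\subsection{Notation}

We write $\one$ for the all-ones vector, $J=\one\one^T$, and $e_i$ for the standard basis vectors. The symbol $\|\cdot\|$ denotes the Euclidean norm and the associated operator norm. For a graph $H$, let $d_H=A_H\one$ be its vector of degrees and $\vol(H)$ the sum of its degrees. We omit the subscript when the graph is $G$.

The density $p$ is fixed, $q=\min(p,1-p)$, and $n$ is sufficiently large in terms of $p$. Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $p$ and may change from line to line. Constants with a subscript keep their values.

\section{Preliminaries: typical graphs}\label{sec:typical}

Put $B=A-pJ$. Note that $q\le|B_{ij}|\le1$ for all $i,j$, and that $B_{ii}=-p$.

We use the following classical fact (see~\cite{FK} and~\cite[Section~2.3]{Tao}). There is an absolute constant $K_0$ such that a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered and bounded by $1$ in magnitude has norm at most $K_0\sqrt n$ with probability tending to one. Set $K=K_0+1$.

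\begin{definition}
A graph $G$ on $[n]$ is \emph{typical} if all its degrees are at least $pn/2$ and $\|B\|\le K\sqrt n$.
\end{definition}

By Chernoff's bound and the fact above, applied to $A-\E A=B+pI$, the graph $G(n,p)$ is typical with probability tending to one. For a typical $G$ we write
\[
\lambda=\lambda(G),\qquad \mu=1-\lambda .
\]

\begin{lemma}\label{lem:mu}
If $G$ is typical, then $c/\sqrt n\le\mu\le C/\sqrt n$.
\end{lemma}

\begin{proof}
By the Courant--Fischer theorem,
\[
\mu=\max_{\dim W=2}\ \min_{0\ne x\in W}\frac{x^TAx}{x^TDx},
\qquad\text{where}\quad \frac{pn}2\|x\|^2\le x^TDx\le n\|x\|^2 .
\]
Every plane $W$ contains a nonzero $x\perp\one$, and for it $x^TAx=x^TBx\le K\sqrt n\|x\|^2$. This gives the upper bound.

For the lower bound we use a trace argument, as in~\cite[Appendix~B]{ERS}. The eigenvalues $\beta_1\ge\dots\ge\beta_n$ of $B$ satisfy $\sum\beta_i^2\ge q^2n^2$, so $\sum|\beta_i|\ge q^2n^{3/2}/K$. Since $\sum\beta_i=-pn$, the positive ones add up to at least $cn^{3/2}$. Since $\beta_1\le K\sqrt n$, this forces $\beta_2\ge c\sqrt n$. On the span of the top two eigenvectors of $B$ we then have $x^TAx\ge x^TBx\ge c\sqrt n\|x\|^2$.
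\end{proof}

In particular $0<\lambda<1$, so $f$ is orthogonal to the null vector $D^{1/2}\one$ of $\nL_G$. It is convenient to work with the unit vector $g=D^{-1/2}f/\|D^{-1/2}f\|$. It has the same signs as $f$, and
\begin{equation}\label{eq:g}
Ag=\mu Dg,\qquad d^Tg=0,\qquad \sqrt{p/2}\,|f_i|\le|g_i|\le\sqrt{2/p}\,|f_i|\quad\text{for all } i.
\end{equation}

To compare $G$ with another graph $H$ on $[n]$ without isolated vertices, define
\[
M_H=\mu D_H-A_H+\frac{\lambda}{\vol(H)}\,d_Hd_H^T .
\]
Here $\lambda$ and $\mu$ are always those of $G$. By~\eqref{eq:g} we have $M_Gg=0$.

\begin{lemma}\label{lem:psd}
We have $\lambda(H)\ge\lambda$ if and only if $M_H$ is positive semidefinite.
\end{lemma}

\begin{proof}
The unit vector $\varphi=D_H^{1/2}\one/\sqrt{\vol(H)}$ lies in the kernel of $\nL_H$, and
\[
D_H^{-1/2}M_HD_H^{-1/2}=\nL_H-\lambda(I-\varphi\varphi^T).
\]
This matrix annihilates $\varphi$, and its smallest eigenvalue on $\varphi^\perp$ is $\lambda(H)-\lambda$.
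\end{proof}

\section{From the second eigenvector to the paradox}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:deloc}. The reduction follows~\cite[Section~3]{ERS}, with the computation shortened by Lemma~\ref{lem:psd}.

\begin{proposition}\label{prop:edge}
Let $G$ be typical and let $uv$ be a non-edge. If $f_uf_v>0$ and $|f_u|,|f_v|\in[n^{-3/4},n^{-1/3}]$, then $\lambda(G+uv)<\lambda(G)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:deloc} with $\delta=n^{-3/4}$ and $\eta=n^{-1/9}$. With probability tending to one, $G$ is typical and at most $n^{8/9}$ entries of $f$ have magnitude at most $n^{-3/4}$. As $\|f\|=1$, at most $n^{2/3}$ entries have magnitude above $n^{-1/3}$. Hence the sets
\[
X_\pm=\{i:\pm f_i\in[n^{-3/4},n^{-1/3}]\}
\]
satisfy $|X_+|+|X_-|\ge n-2n^{8/9}$. The number of non-edges inside a set $X\subseteq[n]$ with indicator vector $\one_X$ is
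\[
\tfrac12\left((1-p)|X|^2-|X|-\one_X^TB\one_X\right)=\tfrac12(1-p)|X|^2+O(n^{3/2}).
\]
Use this for $X_+$, $X_-$ and $[n]$. Proposition~\ref{prop:edge} then gives
\[
a_-(G)\ge\frac{|X_+|^2+|X_-|^2}{n^2}-O(n^{-1/2})\ge\frac12-O(n^{-1/9}),
\]
which is at least $1/2-n^{-1/10}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Let $H=G+uv$. By~\eqref{eq:g}, Lemma~\ref{lem:mu} and the bound $\vol(H)\ge pn^2/2$,
\[
g^TM_Hg=\mu(g_u^2+g_v^2)-2g_ug_v+\frac{\lambda(g_u+g_v)^2}{\vol(H)}
\le\frac{C}{\sqrt n}(g_u^2+g_v^2)-2g_ug_v .
\]
The ratios $g_u/g_v$ and $g_v/g_u$ are positive and at most $Cn^{5/12}$, so $g_u^2+g_v^2\le Cn^{5/12}g_ug_v$. Therefore $g^TM_Hg<0$, and Lemma~\ref{lem:psd} applies.
\end{proof}

\section{The second eigenvector has few small entries}

We first record two short probabilistic lemmas and then prove Theorem~\ref{thm:deloc}.

\subsection{Small ball and rank estimates}

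\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:LO}
Let $a_1,\dots,a_k$ be real numbers with $|a_j|\ge\tau>0$, and let $\xi_1,\dots,\xi_k$ be independent and uniform on $\{0,1\}$. Then $\sum_j\xi_ja_j$ lies in any given interval of length $\ell$ with probability at most $(1+\ell/\tau)/\sqrt k$.
\end{lemma}

\begin{proof}
Replacing $\xi_j$ by $1-\xi_j$ where necessary, we may assume that all $a_j$ are positive. The outcomes for which the sum lies in a given half-open interval of length $\tau$ then form an antichain. By Sperner's theorem, they have total probability at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}\le k^{-1/2}$. At most $1+\ell/\tau$ such intervals cover an interval of length $\ell$.
\end{proof}

\begin{definition}
Let $G$ be any graph on $[n]$ and let $u\ne v$. Denote by $S_{uv}$ the set of vertices outside $\{u,v\}$ that are adjacent to exactly one of $u$ and $v$. A \emph{$uv$-shuffle} of $G$ is one of the $2^{|S_{uv}|}$ graphs obtained by choosing, for each $j\in S_{uv}$, exactly one of $ju$ and $jv$ to be an edge, and leaving all other pairs as in $G$. Let $\rho_{uv}(G)$ be the fraction of $uv$-shuffles $H$ of $G$ for which $\lambda(H)\ge\lambda(G)$.
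\end{definition}

\begin{lemma}\label{lem:rank}
For $G\sim G(n,p)$, any fixed $u\ne v$ and any $\eps>0$, we have $\P[\rho_{uv}(G)\le\eps]\le\eps$.
\end{lemma}

\begin{proof}
Being a $uv$-shuffle of one another is an equivalence relation. Graphs in the same class have the same number of edges, so they are equally likely. In a given class, consider the graphs with $\rho_{uv}\le\eps$. If there are any, let $G_0$ be one with the smallest gap. All of them have gap at least $\lambda(G_0)$, so they make up at most a fraction $\rho_{uv}(G_0)\le\eps$ of the class.
\end{proof}

\subsection{Delocalization}

The next lemma is the heart of the proof. It is a deterministic statement about a single typical graph.

\begin{lemma}\label{lem:key}
There is a constant $C_0=C_0(p)$ with the following property. Let $G$ be typical, let $\delta>0$, and put
\[
Z=\{i:|g_i|\le\delta\},\qquad \eps=C_0\bigl(\delta\sqrt{n\log n}+n^{-1/4}\bigr).
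\]
Then all but $O(n^{3/2})$ pairs $(u,v)\in Z\times Z$ satisfy $u\ne v$ and $\rho_{uv}(G)\le\eps$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We find a set $T\subseteq[n]$ such that
\begin{equation}\label{eq:T}
|T|\ge c\sqrt n\qquad\text{and}\qquad g_j^2\ge\frac{c}{|T|\log n}\quad\text{for all } j\in T .
\end{equation}
Since $0=d^Tg=\one^TBg+pn\,\one^Tg$, we have $|\one^Tg|\le K/p$. By~\eqref{eq:g} and Lemma~\ref{lem:mu},
\[
g^TBg=\mu\,g^TDg-p(\one^Tg)^2\ge c_1\sqrt n .
\]
We split this quadratic form, in the spirit of~\cite[Appendix~B]{ERS}. Let $m=\lfloor c_1\sqrt n/2\rfloor$, and let $x$ be obtained from $g$ by keeping its $m$ largest entries in magnitude and setting the others to zero. Then $x^TBx\le(\sum_i|x_i|)^2\le m$, so
\[
\frac{c_1\sqrt n}2\le g^TBg-x^TBx=(g-x)^TB(g+x)\le2K\sqrt n\,\|g-x\| .
\]
Thus, if $\gamma_1\ge\dots\ge\gamma_n$ are the numbers $g_j^2$ in decreasing order, then $\sum_{k>m}\gamma_k\ge c$. Since $\sum_{k=m+1}^n1/k\le\log n$, some $k>m$ has $\gamma_k\ge c/(k\log n)$. Let $T$ consist of the indices of the $k$ largest entries of $g$ in magnitude.

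\medskip
\textbf{Step 2.} We show that, for each $u$, all but $O(\sqrt n)$ vertices $v\neq u$ satisfy
\begin{equation}\label{eq:ST}
|S_{uv}\cap T|\ge q^2|T|/2 .
\end{equation}
Let $b_j=B_{uj}$ for $j\in T$ and $b_j=0$ otherwise, so that $q^2|T|\le\|b\|^2\le|T|$. If~\eqref{eq:ST} fails for $v$, then
\[
(Bb)_v=\|b\|^2+\sum_{j\in T}b_j(A_{vj}-A_{uj})\ge q^2|T|-|S_{uv}\cap T|-2\ge q^2|T|/3 .
\]
As $\|Bb\|^2\le K^2n|T|$, this happens for at most $9K^2n/(q^4|T|)=O(\sqrt n)$ vertices $v$.

It now suffices to prove $\rho_{uv}(G)\le\eps$ for distinct $u,v\in Z$ satisfying~\eqref{eq:ST}. Fix such a pair, and write $g=y+z$, where $z=g_ue_u+g_ve_v$.

\medskip
\textbf{Step 3.} We show that every $uv$-shuffle $H$ with $\lambda(H)\ge\lambda$ satisfies
\begin{equation}\label{eq:small}
|(A_Hy)_u|\le C\delta\sqrt n .
\end{equation}
Such an $H$ has no isolated vertex, since $\lambda>0$, and $M_H$ is positive semidefinite by Lemma~\ref{lem:psd}. Because $\vol(H)=\vol(G)\ge pn^2/2$, all entries of $M_G$ and $M_H$ have magnitude at most $\mu n+1+2/p\le C\sqrt n$.

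The shuffle changes no degree outside $\{u,v\}$, so $M_H$ and $M_G$ agree outside the rows and columns indexed by $u$ and $v$. Since $y_u=y_v=0$ and $M_Gg=0$,
\[
y^TM_Hy=y^TM_Gy=z^TM_Gz\le C\sqrt n\,\delta^2 .
\]
The Cauchy--Schwarz inequality for the form $M_H$ now gives
\[
(e_u^TM_Hy)^2\le(e_u^TM_He_u)(y^TM_Hy)\le Cn\delta^2 .
\]
On the other hand,
\[
e_u^TM_Hy=-(A_Hy)_u+\frac{\lambda\,(d_H)_u}{\vol(H)}\,d_H^Ty .
\]
Here $|d_H^Ty|=|d^Ty|=|d^Tz|\le2n\delta$, so the last term has magnitude at most $4\delta/p$. This proves~\eqref{eq:small}.

\medskip
\textbf{Step 4.} Let $H$ be a uniformly random $uv$-shuffle of the fixed graph $G$. Then
\[
(A_Hy)_u=s+\sum_{j\in S_{uv}}\xi_jg_j ,
\]
where $s$ is the sum of $g_j$ over the common neighbors of $u$ and $v$, and the $\xi_j$ are independent and uniform on $\{0,1\}$. Condition on the $\xi_j$ with $j\notin T$ and apply Lemma~\ref{lem:LO} to the others. By~\eqref{eq:T} and~\eqref{eq:ST}, the probability of~\eqref{eq:small} is at most
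\[
\frac{1+C\delta\sqrt n\,\sqrt{|T|\log n}}{\sqrt{q^2|T|/2}}\le C_0\bigl(n^{-1/4}+\delta\sqrt{n\log n}\bigr)=\eps
\]
for a suitable $C_0$. By Step 3, it follows that $\rho_{uv}(G)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deloc}]
Apply Lemma~\ref{lem:key} with $\sqrt{2/p}\,\delta$ in place of $\delta$. If $G$ is typical, then $Z$ contains $\{i:|f_i|\le\delta\}$ by~\eqref{eq:g}, and
\[
|Z|^2\le N+Cn^{3/2},
\]
where $N$ is the number of ordered pairs $u\ne v$ with $\rho_{uv}(G)\le\eps$. The variable $N$ is defined for every graph, and $\E N\le\eps n^2$ by Lemma~\ref{lem:rank}. By Markov's inequality,
\[
\P\bigl[\#\{i:|f_i|\le\delta\}\ge\eta n\bigr]\le\frac{\eps+Cn^{-1/2}}{\eta^2}+\P[G\text{ is not typical}] ,
\]
which is the required bound.
\end{proof}

\end{document}
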